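\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\thi}{\mathrm{th}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Spheres in lamplighter groups]{Connecting spheres in lamplighter groups, one lamp at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brieussel and Gournay showed that the sphere of radius $n$ in a lamplighter group, once rid of its dead-ends, becomes connected at thickness $n+2$ when the base is a line, and at thickness $\log_{d-1}n+O(1)$ when the base is a $d$-regular tree. We give a short proof of this theorem, including its estimates on the number of components. Both upper bounds are reduced to the problem of switching a single lamp. The proof needs no description of dead-ends, treats all radii alike and gives explicit constants.
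\end{abstract}
\maketitle

\section{Introduction}

One expects a sphere to come in one piece. In a Cayley graph it may be mere dust: if all relations have even length, no two of its points are adjacent. So one thickens it, and considers the graph $S(n,r)$ induced on the elements whose length lies between $n$ and $n+r$. This annulus may still contain pockets around dead-ends, from which every road to infinity passes through the ball of radius $n-1$. Removing them leaves a graph $S(n,r)^\infty$, and the following notion of Brieussel and Gournay \cite{BG}.

\begin{definition}
The \emph{connection thickness} $\thi(n)$ of a one-ended Cayley graph is the least $r\geq 0$ for which $S(n,r)^\infty$ is connected.
\end{definition}

This function is bounded for finitely presented one-ended groups, see Gournay \cite{Gou} and the work of Babson and Benjamini \cite{BB} and Tim\'ar \cite{Tim} on cutsets. Lamplighter groups behave differently. Their deep dead-ends were found by Cleary and Taback \cite{CT} and studied over more general bases by Silva \cite{Sil}. Their connection thickness is given by the main theorem of \cite{BG}, of which we give a new proof.

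\begin{theorem}\label{main}
Let $L$ be a non-trivial finite group.
\begin{enumerate}
\item In $\Z\wr L$ with the generating set $L\{\pm1\}L$, one has
\[
\thi(n)=n+2\qquad\text{for all } n\geq 2.
\]
Moreover, $S(n,r)^\infty$ has at least $2|L|^{n-r}$ components whenever $1\leq r+1\leq n$.
\item Let $d\geq 3$, and let $T_d$ be a group whose Cayley graph for a generating set $S_T$ is the $d$-regular tree. In $T_d\wr L$ with the generating set $LS_TL$, one has
\[
\log_{d-1}n-3<\thi(n)<\log_{d-1}n+7\qquad\text{for all } n\geq 1.
\]
Moreover, $S(n,r)^\infty$ has at least $|L|^{n/4}$ components whenever $0\leq r\leq\log_{d-1}n-3$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.3]{BG}, with the values $c=7$ and $K=|L|^{1/4}$ for the constants left unspecified there. The condition $n\geq 2$ in (1) also appears in \cite[Theorem 3.5]{BG} and is necessary, see Remark \ref{none}.

The difficulty lies in the upper bounds. In \cite{BG} they rest on a description of the dead-end components, followed by explicit routes to a normal form. On the line, the route goes through eleven stages and depends on a parity. On the tree, it is produced by an algorithm with four cases, whose termination is tracked by several counters. That algorithm is written out for a special sequence of radii, and the changes for other radii are indicated.

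Two observations make these constructions unnecessary. The first is to sort elements by the number $m$ of edges in the subtree spanned by the origin, the lamplighter and the lit lamps. The length lies between $m$ and $2m$, so \emph{all} elements with $m\in\{n,n+1\}$ belong to $S(n,n+2)$. They form a connected set, and every element of $S(n,n+2)^\infty$ is easily led to it. This settles the line.

The second concerns two elements which differ in one distant lamp. We move \emph{both} lamplighters towards that lamp, with identical moves, until the two paths meet. On a tree, they keep up their length by lighting extra lamps in side branches, where room can always be found within logarithmic distance. The extra lamps are the same on both paths, so no account of them has to be kept.

Several ingredients come from earlier work. The length formula goes back to Parry \cite{Par}, and the exchange of leaves in Lemma \ref{exchange} is a standard combinatorial argument. The lower bounds use the obstructions of \cite[\S3 and Proposition 4.3]{BG}, in a shortened form. Reaching a chosen level along a geodesic or a path to infinity is the idea of \cite[Lemma 2.4]{BG}, and paying for a descent with an extra lamp already occurs in the proof of \cite[Proposition 4.5]{BG}. Everything we use is proved below.

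{\bf Organisation of the paper.} Notations and two elementary lemmas are in \S\ref{sdef}. Part (1) of Theorem \ref{main} is proved in \S\ref{sline}, by Propositions \ref{linelow} and \ref{lineup}. Part (2) is proved in \S\ref{stree}, by Propositions \ref{treelow} and \ref{treeup}. These two sections are independent. We end with a question in \S\ref{squ}.

\section{Definitions and notations}\label{sdef}

\subsection{Spheres and annuli}

In a Cayley graph, $|g|$ is the word length and $B(n)=\{g:|g|\leq n\}$. The {\bf annulus} $S(n,r)$ is the graph induced on $\{g:n\leq|g|\leq n+r\}$. Its subgraph $S(n,r)^\infty$ is induced on the elements from which some path goes to infinity while avoiding $B(n-1)$. It is a union of components of $S(n,r)$, so a path of $S(n,r)$ which starts in $S(n,r)^\infty$ stays there.

\subsection{Lamplighter groups}

Let $d\geq 2$, the case $d=2$ being that of $\Z$. We identify the base group with its Cayley graph, the $d$-regular tree, rooted at the identity $e$. The {\bf level} $|x|$ of a vertex is its distance to $e$, and ``down'' means away from $e$. We write $[e,x]$ for the geodesic from $e$ to $x$, and $D(x)$ for the set of descendants of $x$, including $x$. All subtrees considered are finite and contain $e$. The {\bf size} of a subtree is its number of edges. Its {\bf leaves} are its vertices, other than $e$, with no child in it.

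An element of the lamplighter group is a pair $g=(x,f)$. The vertex $x$ is the position of the lamplighter, and the configuration $f$ is a finitely supported function from the vertices to $L$. The lamp at $v$ is {\bf on} if $f(v)$ is non-trivial. For the ``switch-walk-switch'' generating sets of Theorem \ref{main}, the neighbours of $(x,f)$ are the pairs $(x',f')$ with $x'$ adjacent to $x$ and $f'=f$ outside $\{x,x'\}$. In particular the Cayley graph is bipartite. When we let the lamplighter walk, no lamp is switched unless we say so.

The {\bf hull} $C(g)$ is the smallest subtree containing $e$, $x$ and the lamps which are on. Its size is denoted $m(g)$. The hull $C(f)$ of a configuration is that of $(e,f)$, so $C(g)=C(f)\cup[e,x]$. For adjacent elements $g=(x,f)$ and $g'=(x',f')$ we have
\begin{equation}\label{step}
C(g')\subset C(g)\cup\{x'\}\qquad\text{and}\qquad C(g)\subset C(g')\cup\{x\}.
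\end{equation}
Hence $m$ changes by at most one along an edge.

\begin{lemma}\label{length}
Let $g=(x,f)$. If $m(g)=0$, then $|g|\leq 2$. Otherwise
\[
|g|=2m(g)-|x|,\qquad\text{and so}\qquad m(g)\leq|g|\leq 2m(g).
\]
\end{lemma}

\begin{proof}
A path from the identity to $g$ projects to a walk from $e$ to $x$ which visits every lamp that is on. This walk crosses each edge of $C(g)$, and at least twice if the edge is not on $[e,x]$. A depth-first exploration of $C(g)$ which keeps the direction of $x$ for last achieves this count. If $m(g)\geq1$, it allows all lamps of $C(g)$ to be set. If $m(g)=0$, step to a neighbour and back.
\end{proof}

Thus, as long as the hull does not change, a step down decreases the length by one and a step up increases it by one.

\begin{lemma}\label{exchange}
Let $M\geq 1$. One can pass between any two configurations with hulls of size $M$ or $M+1$ by changing one lamp at a time, the hull always having size $M$ or $M+1$.
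\end{lemma}

\begin{proof}
Fix a non-trivial $s\in L$. Setting the lamps of the hull to $s$, one by one, does not change the hull. So we may consider only configurations equal to $s$ on a subtree and trivial elsewhere. For these, adding or deleting a leaf changes one lamp.

Let $C$ and $C'$ be two such subtrees. After deleting a leaf where necessary, both have size $M$. If $C\neq C'$, add to $C$ a vertex of $C'\setminus C$ of minimal level. Then delete a vertex of $C\setminus C'$ of maximal level, which is a leaf of the enlarged tree. This increases $C\cap C'$, so after finitely many repetitions $C=C'$.
\end{proof}

\section{The lamplighter on a line}\label{sline}

\subsection{Non-connectedness of spheres}

\begin{proposition}\label{linelow}
In $\Z\wr L$, the graph $S(n,r)^\infty$ is disconnected if $n\geq 2$ and $r\leq n+1$. It has at least $2|L|^{n-r}$ components if $1\leq r+1\leq n$.
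\end{proposition}

\begin{proof}
The elements $(n,f)$ with $f$ supported in $[0,n]$ have length $n$. They lie in $S(n,r)^\infty$, since walking to the right increases the length. The same holds for their mirror images. If $n=1$ and $r=0$, the annulus has no edges and these $2|L|^2$ elements prove the count. From now on $n\geq2$ and $r\leq n+1$.

Let $X$ be the set of elements $g=(x,f)$ of $S(n,r)$ such that
\[
n\in C(g),\qquad\text{and}\qquad -1\notin C(g)\ \text{ if } x\geq 0.
\]
We claim that $X$ is a union of components of $S(n,r)$. Let $g'=(x',f')\in S(n,r)$ be adjacent to $g\in X$. If $n\notin C(g')$, then \eqref{step} forces $x=n$, $x'=n-1$ and $C(g')=[0,n-1]$. This gives $|g'|=n-1$, which is excluded. So $n\in C(g')$. If $x'\geq0$ and $-1\in C(g')$, then $-1\in C(g)$ by \eqref{step}, so $x=-1$ and $x'=0$. This gives $|g'|\geq 2(n+1)>n+r$, which is also excluded. The claim follows.

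The set $X$ contains the elements $(n,f)$ above and none of their mirror images, so $S(n,r)^\infty$ is disconnected. Assume now $r<n$. Every $g=(x,f)\in X$ satisfies $|x|=2m(g)-|g|\geq n-r>0$. So along a path of $S(n,r)$ starting at one of the elements $(n,f)$, the position stays at least $n-r$, and the lamps at $0,\dots,n-r-1$ never change. This gives $|L|^{n-r}$ components with positive positions, and by symmetry as many with negative positions.
\end{proof}

\subsection{Connection thickness}

The upper bound holds over any regular tree.

\begin{proposition}\label{lineup}
For all $d\geq 2$ and $n\geq1$, the graph $S(n,n+2)^\infty$ is connected.
\end{proposition}

\begin{proof}
Let $Y$ be the set of all elements with $m(g)\in\{n,n+1\}$. By Lemma \ref{length}, it is contained in $S(n,n+2)$.

Every $g\in S(n,n+2)^\infty$ is joined to $Y$ inside the annulus. If $m(g)<n$, follow a path to infinity avoiding $B(n-1)$, and stop when $m$ first equals $n$. The lengths met are at most $2n$. If $m(g)>n+1$, follow a geodesic to the identity, and stop when $m$ first equals $n+1$. The lengths met are between $n+1$ and $|g|$.

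It remains to see that $Y$ is connected. From any element of $Y$, the lamplighter can return to $e$ without changing the hull, by leaving the lamp at his starting point on. By Lemma \ref{exchange}, it now suffices to join two elements $(e,f)$ and $(e,f')$ of $Y$ which differ in a single lamp $v$. We may assume this lamp is on in $f'$, so that $C(f')=C(f)\cup[e,v]$. Walk to $v$, switch the lamp and walk back. (If $v=e$, step to a neighbour in the hull and back.) Every hull met contains $C(f)$ and is contained in $C(f')$, so the path stays in $Y$.
\end{proof}

Propositions \ref{linelow} and \ref{lineup} prove Theorem \ref{main}.(1). The next two remarks are not needed for the theorem.

\begin{remark}
We also recover the fact that $S(n,n+1)^\infty$ has exactly three components in $\Z\wr L$ for $n\geq2$ \cite[Theorem 3.5]{BG}. Arguing as above, every element is joined to one with $m=n$, and elements with the same hull $[-a,n-a]$ are joined to each other. The cases $a=0$ and $a=n$ give two components, which lie in $X$ and in its mirror image. For $1\leq a\leq n-2$, one passes from $a$ to $a+1$ through the hull $[-a,n-a-1]$, where all lengths are at least $2(n-1)-(n-2)=n$. So the values $1\leq a\leq n-1$ give a single further component. It lies in $S(n,n+1)^\infty$, as one sees by walking outwards from an end of the hull.
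\end{remark}

\begin{remark}\label{none}
One has $\thi(1)=1$. Indeed $S(1,0)$ has no edges. In $S(1,1)$, each element of length $2$ has a neighbour of length $1$, and all elements of length $1$ are adjacent to $(e,f)$, where $f$ is any configuration which is on only at $e$.
\end{remark}

\section{The lamplighter on a tree}\label{stree}

In this section $d\geq3$, $q=d-1$ and $n\geq1$.

\subsection{Non-connectedness of spheres}

\begin{proposition}\label{treelow}
If $0\leq r\leq\log_q n-3$, then $S(n,r)^\infty$ has at least $|L|^{n/4}$ components.
\end{proposition}

\begin{proof}
Let $u$ and $w$ be distinct children of $e$. Let $A$ be the subtree formed by $e$ and the vertices of $D(w)$ of level at most $r+1$. Its size is $1+q+\dots+q^r\leq q^{r+1}-1\leq n/4-1$. Attach a descending path $v_0,\dots,v_p$ at a leaf $v_0$ of $A$, so as to obtain a subtree $A'$ of size $\lfloor n/2\rfloor$. Then $p\geq n/4$.

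Consider the $|L|^p$ configurations which take a fixed non-trivial value on the leaves of $A'$, arbitrary values on $v_0,\dots,v_{p-1}$, and are off elsewhere. Their hull is $A'$. Place the lamplighter at $e$ if $n$ is even, and at $u$ if $n$ is odd. The resulting elements have length $n$. They lie in $S(n,r)^\infty$, since walking down in $D(u)$ increases the length.

Let $W$ be the set of vertices of $D(w)$ of level at least $r+1$. It contains the $v_i$ and the leaves of $A'$. It suffices to show that, along a path of $S(n,r)$ starting at one of our elements, the lamplighter never enters $W$: the lamps in $W$ then distinguish $|L|^p$ components.

Suppose he does. Let $g'$ be the first element of the path with position in $W$, necessarily at level $r+1$. Let $g$ be the last earlier one with position $e$. The leaves of $A'$ are still on in $g$, so $A\subset C(g)$. Between $g$ and $g'$ the lamplighter stays in $A$, so $C(g')\subset C(g)$ by \eqref{step}. Hence
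\[
|g'|\leq 2m(g)-(r+1)=|g|-(r+1)\leq n-1,
\]
a contradiction.
\end{proof}

\subsection{Connection thickness}

Set
\[
R=\lceil\log_q n\rceil+2\qquad\text{and}\qquad N=n+R.
\]
Since $2\leq R\leq n+1$, we have $3\leq N\leq 4n\leq q^R$. The annulus $S(n,R+4)$ consists of the elements whose length lies in $[N-R,N+4]$. We first show that, from near the top of this annulus, the lamplighter can switch any lamp below him, however distant.

\begin{lemma}\label{remote}
Let $g=(x,f)$ and $g'=(x,f')$ have lengths in $[N,N+3]$. If $f$ and $f'$ differ only at a vertex $v\in D(x)$, then $g$ and $g'$ are joined by a path in $S(n,R+4)$.
\end{lemma}

\begin{proof}
We use induction on the distance from $x$ to $v$. If it is at most $1$, then $g$ and $g'$ have a common neighbour, whose length lies in $[N-1,N+4]$.

Suppose it is at least $2$, and let $y$ be the child of $x$ in the direction of $v$. We may assume that the lamp $v$ is on in $f'$, so that $C(g')=C(g)\cup[e,v]$. By Lemma \ref{length}, $|g'|-|g|$ is $0$ or $2$, so $C(g')=C(g)\cup\{v\}$. In particular $y$ lies in both hulls. Stepping to $y$ therefore leaves the hulls unchanged and decreases both lengths by one. If $|g|>N$, take this step from both elements and apply the induction hypothesis.

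If $|g|=N$, we first lengthen both elements. Let $y'$ be another child of $x$. As $m(g)\leq N$ and $y\in C(g)$, fewer than $N$ vertices of $C(g)$ lie in $D(y')$. But $D(y')$ has $q^R\geq N$ vertices at distance $R$ from $y'$. So if $w$ is a vertex of $D(y')\setminus C(g)$ of minimal level, its parent lies in $C(g)$ and is at most $R$ steps below $x$. Since $w\neq v$, the vertex $w$ is also outside $C(g')$.

From both $g$ and $g'$, let the lamplighter walk down to $w$, turn its lamp on to the same value, and walk back to $x$. The length decreases by at most $R$ until he reaches the parent of $w$. It then increases at every step, and ends $2$ above its initial value. So both paths stay in the annulus. Their endpoints differ only at $v$ and have lengths in $[N+2,N+4]$. Now step to $y$ from both and apply the induction hypothesis.
\end{proof}

\begin{proposition}\label{treeup}
The graph $S(n,R+4)^\infty$ is connected.
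\end{proposition}

\begin{proof}
Any element of this graph is joined in the annulus to an element of length $N$. If it is longer, follow a geodesic to the identity. If it is shorter, follow a path to infinity avoiding $B(n-1)$.

Next we bring the lamplighter to $e$. Suppose the length is $N$ or $N+1$ and the position is $x\neq e$. Step up to the parent of $x$, leaving the lamp at $x$ on. The hull is unchanged, so the length becomes $N+1$ or $N+2$. In the second case, choose a leaf $v$ of the hull in $D(x)$. By Lemma \ref{remote}, we can turn on the lamp at the parent of $v$, if it is off, and then turn off the lamp at $v$. The first change preserves the hull, and the second removes exactly one edge from it, so the length returns to $N$. In both cases the lamplighter has gone up one level, and the length is again $N$ or $N+1$.

Repeating this, we reach an element with position $e$ and length $N$ or $N+1$. Its hull has size $M=\lceil N/2\rceil$. Finally, all elements with position $e$ and hull of size $M$ or $M+1$ have length in $[N,N+3]$. By Lemmas \ref{exchange} and \ref{remote}, they lie in a single component of the annulus.
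\end{proof}

Proposition \ref{treelow} gives the number of components and the bound $\thi(n)>\log_qn-3$. Proposition \ref{treeup} gives $\thi(n)\leq\lceil\log_qn\rceil+6<\log_qn+7$. This proves Theorem \ref{main}.(2).

\section{A question}\label{squ}

On the line the connection thickness is known exactly. On the tree we have not tried to optimise the additive constants.

\begin{question}
For $d\geq3$, what is the exact value of $\thi(n)$ in $T_d\wr L$? Is it a non-decreasing function of $n$?
\end{question}

\end{document}
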